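\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cconj}{Chern Conjecture (pinching form)}
\newtheorem*{mthm}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A pinching theorem with gap $2n/9$]{A scalar curvature pinching theorem with gap $2n/9$ for the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a compact hypersurface of $\mathbb{S}^{n+1}$ with
constant mean curvature $H$, and let $S$ be the squared norm of its
second fundamental form. We show that there is an absolute constant
$\gamma>0$ such that $M$ is a Clifford torus whenever
$|H|\leq\gamma/\sqrt n$ and
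$\beta(n,H)\leq S\leq\beta(n,H)+\frac{2n}{9}$. Here
$\beta(n,H)=n+\frac{n^3}{2(n-1)}H^2+\frac{n(n-2)}{2(n-1)}\sqrt{n^2H^4+4(n-1)H^2}$.
The gap previously known in all dimensions was $\frac{n}{18}$, even
for minimal hypersurfaces. The order $n^{-1/2}$ of the bound on $H$
is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $M^n$, $n\geq2$, be a compact connected hypersurface without
boundary, immersed in the unit sphere $\mathbb{S}^{n+1}$ with
constant mean curvature $H$. Its scalar curvature is
$R=n(n-1)+n^2H^2-S$, where $S$ is the squared norm of the second
fundamental form. By the work of Simons \cite{S}, Lawson \cite{L} and
Chern-do Carmo-Kobayashi \cite{CDK}, the only minimal examples with
$S\leq n$ are the great sphere and the Clifford tori. The following
conjecture concerns the next interval (see \cite{CDK}, \cite{XX2}).

\begin{cconj}
If $M$ is minimal and $n\leq S\leq 2n$, then $S\equiv n$ or
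$S\equiv 2n$.
\end{cconj}

For constant $S$, a gap above $n$ was found by Peng-Terng \cite{PT1}.
It was enlarged to $\frac n3$ by Yang-Cheng \cite{YC}, to
$\frac{3n}{7}$ by Suh-Yang \cite{SY}, and recently to $\frac n2$ by
Cheng-Li-Wei-Yin \cite{CLWY} and to $\frac{3n}{5}$ by Li-Xu-Xu-Zhao
\cite{LXXZ}.

Much less is known when $S$ may vary. Peng-Terng \cite{PT2} obtained
a gap for $n\leq5$, Wei-Xu \cite{WX} for $n=6,7$, and Zhang \cite{Z}
for $n\leq8$. Ding-Xin \cite{DX} treated all dimensions, with the gap
$\frac{n}{23}$ for $n\geq6$. Xu-Xu \cite{XX3} raised it to
$\frac{n}{22}$, and Lei-Xu-Xu \cite{LXX1} proved the following.

\begin{thmA}
If $M$ is minimal and $n\leq S\leq n+\frac{n}{18}$, then $S\equiv n$
and $M$ is a Clifford torus.
\end{thmA}

This is still the best constant recorded in \cite{LXXZ}. For embedded
hypersurfaces, Li-Zhao \cite{LZ} have obtained a much smaller gap
without the hypothesis $S\geq n$.

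For general $H$ we put
$$\beta(n,H)=n+\frac{n^3}{2(n-1)}H^2+\frac{n(n-2)}{2(n-1)}\sqrt{n^2H^4+4(n-1)H^2},$$
$$\mu=\frac{n|H|+\sqrt{n^2H^2+4(n-1)}}{2}.$$
Xu-Xu established a gap above $\beta(n,H)$ for small $H$ in
\cite{XX1}, and reached $\frac{n}{23}$ in \cite{XX2}. Lei-Xu-Xu
\cite{LXX2} improved this as follows.

\begin{thmB}
For each $n$ there is $\gamma(n)>0$ such that if $|H|\leq\gamma(n)$
and $\beta(n,H)\leq S\leq\beta(n,H)+\frac{n}{18}$, then
$S\equiv\beta(n,H)$ and $M$ is a Clifford torus.
\end{thmB}

In this paper we enlarge the gap in Theorems A and B by a factor of
four, and we obtain a range of $H$ of the optimal order.

\begin{mthm}
There is a constant $\gamma>0$, independent of $n$, with the
following property. Let $M^n$ be a compact hypersurface of
$\mathbb{S}^{n+1}$ with constant mean curvature $H$. If
$$|H|\leq\frac{\gamma}{\sqrt n}\qquad\text{and}\qquad
\beta(n,H)\leq S\leq\beta(n,H)+\frac{2n}{9},$$
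then $S\equiv\beta(n,H)$ and the image of $M$ is congruent to\\
(i) $\mathbb{S}^{k}(\sqrt{\frac{k}{n}})\times
\mathbb{S}^{n-k}(\sqrt{\frac{n-k}{n}})$ for some $1\le k\le n-1$, if
$H=0$;\\
(ii) $\mathbb{S}^{1}(\frac{1}{\sqrt{1+\mu^2}})\times
\mathbb{S}^{n-1}(\frac{\mu}{\sqrt{1+\mu^2}})$, if $H\neq0$.
\end{mthm}

In particular, a compact minimal hypersurface with
$n\leq S\leq\frac{11}{9}n$ is a Clifford torus. This is new for every
$n\geq4$. The cases $n=2,3$ are included for completeness; for $n=3$
and $H=0$, Zhang's gap $\frac{14}{19}$ in \cite{Z} is slightly larger
than ours.

We do not reach the conjectured endpoint $2n$, and we do not claim
that $\frac29$ is optimal. Section \ref{sec5} contains two results on
how far the theorem can be extended. First, for every even $n\geq6$
its conclusion fails at some $H\in(0,1/\sqrt{n-4})$, however small
the gap. So the bound on $H$ cannot be removed, and its order cannot
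be improved. Second, for $n=3$ we reach the conjectured endpoint, for
all $H$, provided that the principal curvatures are distinct at every
point.

The main step of the proof is an upper bound for the Peng-Terng
invariant $A-2B$ modulo the Laplacian of a function $y$ which
vanishes on all Clifford tori. Laplacians of such combinations of
$\tr h^4$ and $(\tr h^3)^2$ have been used for constant $S$ since the
work of Yang-Cheng \cite{YC}. Our use of Bessel's inequality in
(\ref{bessel2}) is the counterpart, for variable $S$, of an estimate
of \cite{CLWY} (see also \cite{LXXZ}). Those arguments rely on the
pointwise identity $|\nabla h|^2=S(S-n)$, which is not available
here. To replace it, we integrate $\Delta|\nabla h|^2$ and $\Delta y$
against decreasing affine functions of $S$. This produces the
positive terms $|\nabla h|^4$ and $y|\nabla h|^2$, and makes the
estimate of $\int_M|\nabla h|^3$ used in \cite{DX}, \cite{LXX1},
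\cite{XX2} unnecessary.

\section{Preliminaries}\label{sec2}

Passing to a double cover if necessary, we fix a unit normal field
with $H\geq0$. We regard the second fundamental form $h$ as a
symmetric endomorphism, and at a given point we use an orthonormal
frame in which $h_{ij}=\lambda_i\delta_{ij}$. The tensor $h_{ijk}$ is
totally symmetric, and $\sum_ih_{iik}=0$. Put
$$f_k=\sum_i\lambda_i^k,\qquad P=|\nabla h|^2,\qquad v=\frac12\nabla S,\qquad \Phi=S-nH^2,$$
$$A=\sum_{i,j,k}h_{ijk}^2\lambda_i^2,\quad
B=\sum_{i,j,k}h_{ijk}^2\lambda_i\lambda_j,\quad
C=\sum_{i,j,k}h_{ijk}^2\lambda_i,\quad E=A-2B-P.$$
In Sections \ref{sec2}--\ref{sec4} we assume $S\geq\beta:=\beta(n,H)$,
so that $S\geq\Phi\geq n$. Define
$$c=\frac{f_3-nH}{S},\qquad Y=h^2-ch-I,\qquad y=|Y|^2,\qquad s=S-n-nHc.$$
The eigenvalues of $Y$ are $Y_i=\lambda_i^2-c\lambda_i-1$, and
\begin{equation}\label{Y}
\langle Y,h\rangle=0,\qquad \tr Y=s,\qquad y=f_4-2S+n-Sc^2.
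\end{equation}
Simons' equation $\Delta h=(n-S)h+nH(h^2-I)$ becomes
\begin{equation}\label{simons}
\Delta h=-sh+nHY,\qquad\text{whence}\qquad \frac12\Delta S=P-Ss.
\end{equation}
Therefore, for every smooth function $\chi$ of one variable,
\begin{equation}\label{parts}
\int_M\chi(S)(P-Ss)\,dM=-2\int_M\chi'(S)|v|^2dM.
\end{equation}

By (\ref{Y}) and Lagrange's identity,
$$\sum_{i<j}(\lambda_i-\lambda_j)^2(1+\lambda_i\lambda_j)^2
=\sum_{i<j}(Y_i\lambda_j-Y_j\lambda_i)^2=Sy.$$
Thus $2Sy$ is the function $G$ of \cite{XX2}. The two formulas of
Peng-Terng, in the form given for constant mean curvature in
\cite[Section 2]{XX2}, read
\begin{equation}\label{PT1}
\frac12\Delta P=|\nabla^2h|^2+(2n-S)P-3E-6|v|^2+3nHC,
\end{equation}
\begin{equation}\label{PT2}
\int_ME\,dM=\int_M(Sy-|v|^2)\,dM.
\end{equation}
We also need the following estimate from \cite{CI} and \cite{XX2}:
\begin{equation}\label{hess}
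|\nabla^2h|^2\geq\frac32Sy+\frac{3Ss^2}{2(n+4)}.
\end{equation}
We recall why it holds for every $n$. Let $u$ be the symmetrization
of $\nabla^2h$. The Ricci identity
$h_{iijj}-h_{jjii}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j)$ gives
$|\nabla^2h|^2\geq|u|^2+\frac32Sy$. Moreover
$\sum_{i,j}(\lambda_i+\lambda_j-2H)u_{iijj}=-Ss$, so the
Cauchy-Schwarz inequality gives
$$S^2s^2\leq\frac{2(n+4)}{3}\Phi\Big(\sum_iu_{iiii}^2+3\sum_{i\neq j}u_{iijj}^2\Big)
\leq\frac{2(n+4)}{3}S|u|^2.$$

We shall use two elementary propositions. Part (i) of the first is
well known (see \cite{XX2}).

\begin{proposition}\label{prop1}
(i) We have $s\geq0$. At a point where $s=0$ we have $S=\beta$. If in
addition $H>0$, then $n-1$ of the principal curvatures at that point
are equal and less than $H$.\\
(ii) We have $2y+Sc^2\leq S^2-2S-2s+n^2H^2/S$. In particular,
$y\leq\frac12S^2$ and $c^2\leq S$.
\end{proposition}

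\begin{proof}
(i) By Okumura's inequality \cite{O},
\begin{align*}
Ss&=\Phi^2-n(1+H^2)\Phi-nH\sum_i(\lambda_i-H)^3\\
&\geq\Phi\Big(\Phi-\frac{n(n-2)}{\sqrt{n(n-1)}}H\sqrt\Phi-n(1+H^2)\Big).
\end{align*}
The last factor vanishes for $S=\beta$ and is positive for $S>\beta$.
The last assertion is the equality case of Okumura's inequality.

(ii) Since $(\lambda_i-\lambda_j)^2\leq2S$,
$$Sf_4-f_3^2=\sum_{i<j}\lambda_i^2\lambda_j^2(\lambda_i-\lambda_j)^2\leq S(S^2-f_4).$$
Substituting $f_4=y+Sc^2+2S-n$ and $f_3=Sc+nH$ gives the first
inequality. The others follow from $s\geq0$ and $n^2H^2/S\leq n\leq S$.
\end{proof}

\begin{proposition}\label{prop2}
Let $\varphi(t)=1-\frac{11}{5}t+\frac43t^2$. For $0\leq t\leq1$ and
$0\leq\eta\leq0.28$,
$$\omega:=\sqrt t\,|\varphi(t)-\eta|+(1-t)^{3/2}\Big|\frac15-\frac43t\Big|
\leq\min\Big\{0.374,\ 0.33+\frac29t\Big\}.$$
\end{proposition}

\begin{proof}
Suppose that $t\leq\frac3{20}$. Then $0.7\leq\varphi\leq1-2t$. With
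$r=\sqrt t$ and the tangent line bound $2r^3\geq0.24r-0.032$, we get
$$\omega-\frac29t\leq\frac15+r-2r^3-\frac{14}{9}r^2
\leq0.232+0.76r-\frac{14}9r^2<0.325.$$
This gives both bounds.

Suppose that $t\geq\frac3{20}$ and $\varphi<\eta$. The minimum of
$\varphi$ is $0.0925$. The maximum of $(1-t)^{3/2}(\frac43t-\frac15)$
is attained at $t=0.49$ and is less than $0.17$. Hence
$\omega<0.19+0.17=0.36$, which suffices.

Suppose finally that $t\geq\frac3{20}$ and $\varphi\geq\eta$. From
$\sqrt t\leq\frac3{10}+\frac56t$ and
$\sqrt{1-t}\leq\frac{41}{40}-\frac58t$ we obtain
\begin{align*}
\omega&\leq0.095+1.87t-\frac{451}{120}t^2+\frac{35}{18}t^3\\
&\leq g(t):=0.095+1.87t-3.75t^2+1.94t^3.
\end{align*}
The cubic $g$ increases up to its local maximum at $t=0.3379\ldots$,
where $g=0.3735\ldots$, and $g(1)=0.155$. So $\omega\leq0.374$, which
also gives the second bound when $t\geq\frac15$. For
$\frac3{20}\leq t\leq\frac15$ we have
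$\omega\leq g(\frac15)<0.335$.
\end{proof}

\section{Estimate for $A-2B$}\label{sec3}

We first express $E=A-2B-P$ in terms of $\Delta y$ and the sum of
squares
$$Q=\sum_{i,j,k}\Big(\lambda_i+\lambda_j+\lambda_k-\frac65c\Big)^2h_{ijk}^2.$$

\begin{lemma}\label{lem1}
We have
\begin{align*}
\frac32E={}&\frac12\Delta y+S|\nabla c|^2-\frac56Q+\Big(\frac{c^2}{5}+\frac12\Big)P\\
&+2s(y+s)-nH\sum_i(2\lambda_i-c)Y_i^2.
\end{align*}
\end{lemma}

\begin{proof}
Fix a point, and let $c_0$ be the value of $c$ there. Since
$Y\perp h$, we have $|h^2-c_0h-I|^2=y+S(c-c_0)^2$ on $M$. Taking the
Laplacian at the chosen point gives
\begin{align*}
\frac12\Delta y+S|\nabla c|^2
={}&\sum_{i,j,k}\big[(\lambda_i+\lambda_j-c)^2+2Y_i\big]h_{ijk}^2\\
&+\sum_iY_i(2\lambda_i-c)(\Delta h)_{ii}.
\end{align*}
By (\ref{Y}), $\sum_iY_i\lambda_i^2=y+s$. So by (\ref{simons}) the
second sum equals $-2s(y+s)+nH\sum_i(2\lambda_i-c)Y_i^2$. The first
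sum equals $4A+2B-6cC+(c^2-2)P$. Since
$\frac56Q=\frac52(A+2B)-6cC+\frac65c^2P$, this is
$\frac32E+\frac56Q-(\frac{c^2}5+\frac12)P$.
\end{proof}

From now until the end of Section \ref{sec4} we assume
$\beta\leq S\leq\beta+\frac{2n}{9}$, and we put
$$\ep=\sqrt n\,H,\qquad x=\frac{S-\beta}{n}\in\Big[0,\frac29\Big],\qquad\sigma=1+x.$$
We suppose that $\ep\leq1$. The symbol $O(\ep)$ denotes a quantity
bounded in absolute value by $\ep$ times an absolute constant, and
``$\ep$ is small'' means that $\ep$ is less than a positive absolute
constant. These constants do not depend on $n$, on $M$ or on the
point. Since $\beta=n(1+O(\ep))$ and $c^2\leq S$,
\begin{equation}\label{approx}
S=n(\sigma+O(\ep)),\qquad s=n(x+O(\ep)),\qquad nHC=O(\ep)nP.
\end{equation}

The next lemma absorbs the term $S|\nabla c|^2$ of Lemma \ref{lem1}.

\begin{lemma}\label{lem2}
If $\ep$ is small, then
$$S|\nabla c|^2\leq\frac56Q+\Big(0.36\sqrt y+1.75\frac yS\Big)P
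+\Big(\frac29-\frac{10}{n+2}\Big)|v|^2.$$
\end{lemma}

\begin{proof}
We normalize by setting
$$a_i=\frac{\lambda_i}{\sqrt S},\qquad \bar c=\frac{c}{\sqrt S},\qquad
b_i=\frac{Y_i}{S}=a_i^2-\bar ca_i-\frac1S,\qquad z=\frac{\sqrt y}{S}.$$
Then $\sum a_i^2=1$, $\sum a_ib_i=0$, $\sum b_i^2=z^2\leq\frac12$ and
$\sum a_i=O(\ep)$. Put $d=0.36+1.75z$ and $e=zd$.

Fix an index $j$, and write
$$t=a_j^2,\quad p=1+2t,\quad \xi_i=h_{iij},\quad
\zeta_i=\Big(2a_i+a_j-\frac65\bar c\Big)\xi_i,$$
$$V=\sum_ia_i\xi_i,\qquad T=\sum_ib_i\xi_i.$$
Since $\sum\xi_i=0$, we have $\sum a_i^2\xi_i=T+\bar cV$.
Differentiating $S$ and $Sc=f_3-nH$, we find
$$v_j=\sqrt S\,V,\qquad \nabla_jc=3T+\bar cV.$$
Give $\mathbb{R}^n$ the norm
$\|\xi\|^2=\xi_j^2+3\sum_{i\neq j}\xi_i^2$. The sums over $j$ of
$\|\xi\|^2$ and of $S\|\zeta\|^2$ are the parts of $P$ and of $Q$
with a repeated index. Hence it is enough to prove
\begin{equation}\label{block}
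(3T+\bar cV)^2\leq\frac56\|\zeta\|^2+e\|\xi\|^2+\Big(\frac29-\frac{10}{n+2}\Big)V^2.
\end{equation}

The inner product dual to $\|\cdot\|$ is
$[k,l]=\frac13(\sum_ik_il_i+2k_jl_j)$. We have $[a,a]=\frac p3$, and
$b'=b-\frac{2a_jb_j}{p}a$ satisfies $[a,b']=0$. The relation
$\sum a_ib_i=0$ implies $b_j^2\leq(1-t)z^2$, so
$$[b',b']=\frac13\Big(z^2+\frac{2b_j^2}{p}\Big)\leq\frac{z^2}{p}.$$
Bessel's inequality now gives
\begin{equation}\label{bessel1}
\|\xi\|^2\geq\frac3pV^2+\frac{p}{z^2}W^2,\qquad W:=T-\frac{2a_jb_j}{p}V.
\end{equation}
If $z=0$, then $W=0$, and the terms containing $W$ are to be omitted.

Next let $\mathbf 1=(1,\dots,1)$ and
$\vartheta=(2a_j+\sum_ia_i)/(n+2)$. Then
$[\mathbf 1,\mathbf 1]=\frac{n+2}3$, and $a'=a-\vartheta\mathbf 1$
satisfies $[a',\mathbf 1]=0$ and $[a',a']\leq\frac p3$. Since
$\sum\zeta_i=2V$, Bessel's inequality gives
\begin{equation}\label{bessel2}
\|\zeta\|^2\geq\frac{12}{n+2}V^2+\frac3pU^2,
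\end{equation}
where $U:=\sum_ia_i'\zeta_i=2T+(a_j+\frac45\bar c-2\vartheta)V$.
By (\ref{bessel1}) and (\ref{bessel2}), the right side of
(\ref{block}) is at least
$$N:=\frac{5}{2p}U^2+\frac{ep}{z^2}W^2+\Big(\frac{3e}{p}+\frac29\Big)V^2.$$

Put $\alpha=\frac3{2+p}$. Then
\begin{equation}\label{split}
3T+\bar cV=\alpha(U+pW+\Omega V),
\end{equation}
where $\Omega=\bar c(\frac15+\frac23t)-a_j+2a_jb_j+2\vartheta$.
Inserting the value of $b_j$ and $\bar c=\sum a_i^3+O(\ep)$, we get
$$\Omega=-a_j(\varphi(t)-\eta)+\Big(\frac15-\frac43t\Big)\sum_{i\neq j}a_i^3+O(\ep),
\qquad\eta=\frac4{n+2}-\frac2S.$$
For small $\ep$ we have $n\leq S\leq\frac54n$, and so
$0\leq\eta\leq\frac4{n+2}-\frac8{5n}\leq0.28$. Also
$|\sum_{i\neq j}a_i^3|\leq(1-t)^{3/2}$. Thus, for small $\ep$,
Proposition \ref{prop2} yields
$$|\Omega|\leq\frac38,\qquad|\Omega|\leq\frac13+\frac29t=\frac1{3\alpha}.$$
Since $\alpha^2p\leq\frac98$, it follows that
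$\alpha^2\Omega^2\leq\frac19$ and
$\alpha^2p\,\Omega^2\leq\frac{81}{512}<\frac3{18.9}$. Applying the
Cauchy-Schwarz inequality to (\ref{split}), we obtain
\begin{align*}
(3T+\bar cV)^2&\leq\Big[\alpha^2p\Big(\frac25+\frac zd\Big)+\frac{\alpha^2\Omega^2}{3e/p+2/9}\Big]N\\
&\leq\Big[\frac9{20}+\frac{9z}{8d}+\frac1{2+18.9zd}\Big]N.
\end{align*}
The last bracket is at most $1$ if and only if
$D:=(\frac{11}{20}d-\frac98z)(2+18.9zd)-d\geq0$. Now
\begin{align*}
D&\geq(0.198-0.1625z)(2+6.8z+33z^2)-0.36-1.75z\\
&\geq0.036-0.73z+5.4z^2(1-z).
\end{align*}
For $z\leq\frac14$ this is at least $0.036-0.73z+4.05z^2$, which has
negative discriminant. For $\frac14\leq z\leq\frac34$ it is positive
because $5.4z(1-z)>1$. This proves (\ref{block}).
\end{proof}

Lemmas \ref{lem1} and \ref{lem2}, together with the bound for $c^2$
in Proposition \ref{prop1} (ii), give the required estimate at once.

\begin{lemma}\label{lem3}
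If $\ep$ is small, then
\begin{align*}
\frac32E\leq{}&\frac12\Delta y
+\Big(\frac S5+\frac1{10}-\frac{2s}{5S}+0.36\sqrt y+1.35\frac yS\Big)P\\
&+\Big(\frac29-\frac{10}{n+2}\Big)|v|^2+2s(y+s)+O(\ep)n(P+y).
\end{align*}
\end{lemma}

\section{Proof of Main Theorem}\label{sec4}

\begin{proof}[Proof of Main Theorem]
We first show that $P\equiv0$ when $\ep$ is small.

\medskip
\emph{The case $n=2$.} There are no umbilic points, so the Euler
characteristic of $M$ is zero. Since $R=\beta-S\leq0$, the
Gauss-Bonnet theorem gives $S\equiv\beta$. Then $Ss=\Phi(S-\beta)=0$,
and $P\equiv0$ by (\ref{simons}).

\medskip
\emph{The case $n=3$.} Here we follow \cite{PT2} and \cite{Z}. If the
$\lambda_i$ sum to zero, then $3(A-2B)\leq2SP$. Indeed, the terms in
$h_{123}^2$ on the two sides agree. For fixed $j$, write the other
two principal curvatures as $-\frac12\lambda_j\pm r$, and the
corresponding $h_{iij}$ as $k\pm l$, so that $h_{jjj}=-2k$. These
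components contribute $24(\lambda_jk+rl)^2+40r^2k^2$ to
$2SP-3(A-2B)$. Applying this to the numbers $\lambda_i-H$, we get
$\frac32E\leq(S-\frac32+O(\ep))P$. Hence (\ref{PT1}), (\ref{PT2}) and
(\ref{hess}) give
$$0\geq\int_M\Big[\Big(\frac{15}2-2S+O(\ep)\Big)P-\frac92|v|^2+\frac3{14}Ss^2\Big]dM.$$
Using (\ref{parts}) with $\chi=\frac94(\frac{11}3-S)-\frac1{10}$, we
rewrite this as
$$0\geq\int_M\Big[\Big(\frac{S-3}4+\frac1{10}+O(\ep)\Big)P+\Big(\chi+\frac{3s}{14}\Big)Ss\Big]dM.$$
By (\ref{approx}), $\chi+\frac{3s}{14}\geq\frac17-\frac1{10}+O(\ep)$.
So $P\equiv0$ for small $\ep$.

\medskip
\emph{The case $n\geq4$.} We use the positive weights
$$\rho=1-\frac56x,\qquad w=2\rho-\frac2{15}=\frac{28}{15}-\frac53x.$$
On $[0,\frac29]$ they satisfy $w\geq1.4$, $w/\sigma\geq1.2$ and
$\rho\sigma\geq0.99$. They are affine in $S$, so Green's formula and
(\ref{simons}) give
\begin{equation}\label{green}
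0=\int_M\Big[\frac\rho2\Delta P+\frac w2\Delta y+\frac5{6n}(P+2y)(P-Ss)\Big]dM.
\end{equation}
We bound $\Delta P$ from below by (\ref{PT1}) and (\ref{hess}), and
$\Delta y$ by Lemma \ref{lem3}. The resulting coefficient of $E$ is
$\frac32w-3\rho=-\frac15$, and we remove this term by (\ref{PT2}).
The coefficient of $|v|^2$ is then $-K$, where
$$K=6\rho-\frac15+\Big(\frac29-\frac{10}{n+2}\Big)w
=\frac{839}{135}-\frac{145}{27}x-\frac{10w}{n+2}.$$
Define
$$\psi(x)=\Big(\frac29-x\Big)\Big(\frac{76}{27}-\frac43x\Big)+\frac1n\Big(4x-\frac{14}{75}\Big).$$
Then $-2\psi'=\frac{840}{135}-\frac{144}{27}x-\frac8n\geq K$. By
(\ref{parts}),
$$\int_MK|v|^2dM\leq\int_Mn\psi\,(P-Ss)\,dM.$$
Collecting terms with the help of (\ref{approx}), we deduce from
(\ref{green}) that
\begin{equation}\label{master}
\begin{split}
0\geq\int_M\Big[&\frac5{6n}P^2+J_1P+J_2Ss+nJ_3\,y-J_4\sqrt y\,P\\
&+O(\ep)n(P+y+Ss)\Big]dM,
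\end{split}
\end{equation}
where, with $z=\sqrt y/S\in[0,\frac34]$ as before,
\begin{align*}
J_1&=n\Big[\rho(1-x)-\frac56x\sigma-\frac15w\sigma-\psi\Big]-\frac w{10}+\frac{2wx}{5\sigma},\\
J_2&=n\psi-\frac{2wx}{\sigma}+\frac34\rho x,\\
J_3&=\Big(\frac32\rho-\frac15\Big)\sigma-2wx-\frac53x\sigma,\\
J_4&=0.36w+\Big(1.35w-\frac53\sigma\Big)z.
\end{align*}
In $J_2$ we have used $\frac3{2(n+4)}\geq\frac3{4n}$. We now estimate
these four coefficients. Write $\bar x=\frac29-x\in[0,\frac29]$.

Expanding $J_1$, and using $n\geq4$ and $x\leq\frac29$, we get
\begin{align*}
J_1&=n\Big(\frac7{6075}+\frac{91}{225}x-x^2\Big)-\Big(\frac{23}6-\frac{2w}{5\sigma}\Big)x\\
&\geq\frac n{1000}+\Big(\frac{164}{225}-\frac{23}6+0.48\Big)x\geq\frac n{1000}-\frac83x.
\end{align*}
Since $n\psi\geq10\bar x+4x-\frac{14}{75}$ and
$\frac34\rho\sigma\geq0.74$, we have
\begin{align*}
\sigma J_2-\frac85x&\geq10\bar x+\sigma\Big(4x-\frac{14}{75}\Big)-2wx+0.74x-\frac85x\\
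&=10\bar x-\frac{14}{75}-0.78x+\frac{22}3x^2.
\end{align*}
The last expression decreases in $x$ on $[0,\frac29]$, and at
$x=\frac29$ it equals $\frac{88}{243}-\frac9{25}>0$. Hence
$J_2Ss\geq\frac85s^2+O(\ep)Ss$. Moreover,
$$\frac5{18n}P^2+\frac85s^2\geq\frac{4}{3\sqrt n}sP\geq\frac{8}{3n}sP=\Big(\frac83x+O(\ep)\Big)P.$$
Combining these inequalities, we obtain
\begin{equation}\label{first}
\frac5{18n}P^2+J_1P+J_2Ss\geq\frac n{1000}P+O(\ep)(P+Ss).
\end{equation}

For fixed $z\in[0,\frac34]$, the function
$J_4=0.672-0.6x+(\frac{64}{75}-\frac{47}{12}x)z$ is affine in $x$. It
is at most $1.312$ at $x=0$ and at most $0.539$ at $x=\frac29$.
Therefore $J_4\leq0.539+4\bar x$, and
\begin{align*}
J_4\sqrt y\,P&\leq\frac5{9n}P^2+\frac{9n}{20}(0.539+4\bar x)^2y\\
&\leq\frac5{9n}P^2+n(0.1308+4\bar x)y.
\end{align*}
On the other hand,
$$J_3=\frac{13}{10}-\frac{107}{20}x+\frac5{12}x^2\geq\frac{32}{243}+5\bar x\geq0.1316+5\bar x.$$
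Thus
\begin{equation}\label{second}
\frac5{9n}P^2+nJ_3\,y-J_4\sqrt y\,P\geq0.0008\,ny.
\end{equation}

We have $\frac5{18}+\frac59=\frac56$. Also $Ss\geq0$, and
$\int_MSs\,dM=\int_MP\,dM$ by (\ref{simons}). So (\ref{master}),
(\ref{first}) and (\ref{second}) imply
$$0\geq n\,(0.0008+O(\ep))\int_M(P+y)\,dM.$$
Hence $P\equiv0$ for small $\ep$.

\medskip
We have shown that there is an absolute constant $\gamma>0$ such that
$\nabla h=0$ whenever $\sqrt n\,H\leq\gamma$. By (\ref{hess}), $s=0$
and $Y=0$. Proposition \ref{prop1} (i) gives $S\equiv\beta$. As $M$
is not umbilic, it has exactly two principal curvatures, namely the
roots $\kappa>0$ and $-1/\kappa$ of $\lambda^2-c\lambda-1$. Let $k$
be the multiplicity of $\kappa$. Since $h$ is parallel, the image of
$M$ is congruent to
$$\mathbb{S}^k\Big(\frac1{\sqrt{1+\kappa^2}}\Big)\times\mathbb{S}^{n-k}\Big(\frac\kappa{\sqrt{1+\kappa^2}}\Big)$$
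(see \cite{CDK}, \cite{L}), and $nH=k\kappa-(n-k)/\kappa$. If $H=0$,
this is case (i). If $H>0$, then $k=1$ by Proposition \ref{prop1}
(i). So $\kappa=\mu$, which is case (ii).
\end{proof}

\section{Two complements}\label{sec5}

We first show that no version of Main Theorem holds for all $n$ and
$H$, and that $\gamma/\sqrt n$ cannot be replaced by a bound of
larger order.

\begin{proposition}\label{prop3}
For every even $n\geq6$ there is a compact embedded hypersurface of
$\mathbb{S}^{n+1}$ with constant mean curvature
$H\in(0,\frac1{\sqrt{n-4}})$ and $S\equiv\beta(n,H)$ which is not a
Clifford torus.
\end{proposition}

\begin{proof}
Write $n=2m+2$ with $m\geq2$. Nomizu \cite{N} constructed a family of
compact isoparametric hypersurfaces of $\mathbb{S}^{n+1}$ with
principal curvatures $\cot(\theta+\frac{k\pi}4)$, $k=0,1,2,3$, of
multiplicities $m,1,m,1$, where $0<\theta<\frac\pi4$. With
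$r=\cot2\theta$,
$$nH=2mr-\frac2r,\qquad S=n+4mr^2+\frac4{r^2}.$$
Thus $H$ increases with $r$. At $r^2=\frac1m$ we have $H=0$ and
$S=3n>\beta(n,0)$. At $r^2=\frac2{m-1}$ we have
$H=\frac1{\sqrt{n-4}}$ and $S=n+n^2H^2<\beta(n,H)$. So $S=\beta(n,H)$
for some intermediate $r$. This hypersurface has four distinct
principal curvatures.
\end{proof}

For $n=3$ and arbitrary $H$, Xu-Xu \cite[Conjecture A (i)]{XX2}
conjectured that $\beta(3,H)\leq S\leq6+9H^2$ forces $M$ to be a
Clifford torus or a tube around the Veronese surface. We prove this
when the principal curvatures are simple. The identity below is a
weighted form of the integral formula of de Almeida-Brito \cite{AB},
who assume that $S$ is constant.

\begin{proposition}\label{prop4}
Let $M^3$ be a compact hypersurface of $\mathbb{S}^4$ with constant
mean curvature $H$ and three distinct principal curvatures at every
point. Then
\begin{equation}\label{three}
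\int_M\Phi^{1/3}R\,dM=-\frac23\int_M\Phi^{-2/3}\sum_i|\nabla\lambda_i|^2dM.
\end{equation}
In particular, if $S\leq6+9H^2$, then $S\equiv6+9H^2$ and the image
of $M$ is a tube around the Veronese surface.
\end{proposition}

\begin{proof}
The unit principal directions $e_k$ are smooth and determined up to
sign. So $X=\sum_k(\dv e_k)e_k=-\sum_k\nabla_{e_k}e_k$ is a global
vector field. For $l\neq k$ we have
$\langle\nabla_{e_i}e_k,e_l\rangle=h_{ikl}/(\lambda_k-\lambda_l)$.
Given $k$, let $i,j$ be the other two indices, and put
$$p_k=\frac{h_{iik}}{\lambda_k-\lambda_i},\qquad q_k=\frac{h_{jjk}}{\lambda_k-\lambda_j}.$$
Then $\dv e_k=p_k+q_k$, and
$$(\dv e_k)^2-\tr(\nabla e_k\circ\nabla e_k)
=2p_kq_k-\frac{2h_{123}^2}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)}.$$
We sum the identity
$$\mathrm{Ric}(e_k,e_k)=\dv\big(\nabla_{e_k}e_k-(\dv e_k)e_k\big)+(\dv e_k)^2-\tr(\nabla e_k\circ\nabla e_k)$$
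over $k$. The terms in $h_{123}^2$ cancel, and we get
$R=-2\dv X+2\sum_kp_kq_k$. Hence
$$\int_M\Phi^{1/3}R\,dM=\frac23\int_M\Phi^{-2/3}\sum_k\big[(p_k+q_k)e_k(\Phi)+3\Phi p_kq_k\big]dM.$$
With $d_i=\lambda_k-\lambda_i$ and $d_j=\lambda_k-\lambda_j$, we have
$e_k(\Phi)=-2(d_i^2p_k+d_j^2q_k)$ and $3\Phi=2(d_i^2+d_j^2-d_id_j)$.
So the $k$-th bracket equals
$$-2(h_{iik}^2+h_{iik}h_{jjk}+h_{jjk}^2)=-\sum_lh_{llk}^2=-\sum_l(e_k\lambda_l)^2.$$
This proves (\ref{three}). If $R=6+9H^2-S\geq0$, then both sides of
(\ref{three}) vanish. Thus $R\equiv0$ and $M$ is isoparametric, and
Cartan's classification \cite{Ca} applies.
\end{proof}

We do not know how to remove the hypothesis on the principal
curvatures in Proposition \ref{prop4}. In general dimension, the
pinching form of the Chern conjecture remains open for minimal
hypersurfaces with $\frac{11}{9}n<\max_MS\leq2n$.

\end{document}
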